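\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\half}{\tfrac12}

\title{A direct proof of unitarity for the quantum\\
Anti--de Sitter group at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Steinacker's theorem on the unitarity and the
structure of finite dimensional positive energy representations of
$U_q(SO(2,3))$, including the massless representations and the singletons.
One Casimir element expresses the norm of a state through the norms of states
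at the preceding energy level, and positivity follows by induction. No
determinant formula, linkage principle or continuity argument is used. The
proof gives the exact unitarity bound. For $q=e^{i\pi/M}$ with $M$ an integer
the original statement holds as it stands; at other roots of unity it needs a
correction, which we supply.
\end{abstract}

\section{Introduction}

A particle in four dimensional Anti--de Sitter space is described by a unitary
lowest weight representation of the covering group of $SO(2,3)$. Its rest
energy $\Delta$ and spin $s$ obey $\Delta\ge\Delta_s$, where
\begin{equation}\label{bound}
\Delta_s=s+1\quad(s\ge1),\qquad\qquad \Delta_s=s+\half\quad(s=0,\half).
\end{equation}
Equality gives the massless particles of spin $s\ge1$ and the two Dirac
singletons \cite{Ev,Fr}. These representations are infinite dimensional, but at
a root of unity they have finite dimensional unitary analogues. This was found
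for the singletons by Dobrev and Moylan \cite{DM} (see also \cite{FHT}), and
for all spins by Steinacker \cite[Theorems 4.5 and 4.7]{St1}, who also
determined the structure of the representations. His result is the subject of
this paper.

The proof in \cite{St1} starts from the De Concini--Kac determinant formula,
constructs a Jantzen filtration by analytic perturbation theory, and derives a
strong linkage principle. Positivity is then carried from $q=1$ to the root of
unity by continuity. Linkage and continuity also underlie Wenzl's positivity
theorem for Weyl modules \cite[Proposition 2.4]{We} and the later treatment in
\cite[Theorem 3.2]{St2}. Both of these apply to every simple Lie algebra.

We compute the sign of the norm directly, at the given value of $q$. Most
states are handled by one of the two $\mathfrak{sl}_2$ subalgebras. For each
remaining state $v$, of weight $\mu$ in the module of highest weight $\lambda$,
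a Casimir element with eigenvalue $c$ gives
\[
\bigl(c(\lambda)-c(\mu)\bigr)\,(v,v)=
\text{a positive combination of three norms at the preceding level}.
\]
It remains to compare $c(\mu)$ with $c(\lambda)$, which is an inequality between
sines. The same comparison locates all null vectors. From the general theory we
take only the Verma modules with their basis and Hermitian form, and Weyl's
character formula for transcendental $q$. The unitarity of the classical
representations is not assumed.

Induction with a Casimir element is Kac's method for integrable modules
\cite[Theorem 11.7]{Kac}, and its version for Hermitian symmetric pairs is
central to \cite{EHW}. Zhang and Gould \cite{ZG} used it for quantum groups
with real $q$. The Casimir element that we need was written down by Chakrabarti
\cite[(13)]{Ch}; see also \cite{Ma}. The obstacle for $|q|=1$ is that its
coefficients are phases. Our contribution is to show that they combine into
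positive numbers on all the states where the Casimir is needed.

One point of the original statement has to be corrected. Let $q=e^{2\pi in/m}$.
The arXiv version of \cite{St1} asserts unitarity for all ``compact'' highest
weights. This is true if $m/2n$ is an integer, the case emphasized there.
Otherwise a compact weight can violate the bound $\Delta\ge\Delta_s$, and we
exhibit a vector of negative norm for $q=e^{2\pi i/5}$. (The sufficient
condition in \cite{St2} excludes this example.) We determine the structure of
the representation for every compact weight, and we prove unitarity in every
case in which it is true.

Section 2 treats rank one. Section 3 introduces the algebra and verifies the
Casimir identity. The theorems are proved in Section 4.

\section{Unitary representations of $U_q(SU(2))$}

The following lemma says that short $\mathfrak{sl}_2$ strings behave
classically. It is standard, and we include the proof.

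Let $0<\varphi<\pi$ and $\kappa>0$. Let $e,f,h$ be operators on a finite
dimensional space $V$ with
\[
[h,e]=2e,\qquad [h,f]=-2f,\qquad [e,f]=\kappa\sin(\varphi h).
\]
Assume that $h$ is diagonalizable, with eigenspaces $V_t$, and that its
eigenvalues are integers with $|t|\varphi<\pi$. If $eu=0$ and $hu=du$, induction
on $k$ gives
\begin{equation}\label{string}
ef^ku=\kappa\,\frac{\sin(k\varphi)\sin((d-k+1)\varphi)}{\sin\varphi}\,f^{k-1}u .
\end{equation}
If moreover $d\ge0$, $f^du\ne0$ and $f^{d+1}u=0$, we call the span of
$u,\dots,f^du$ a \emph{string}. The coefficient in \eqref{string} is then
positive for $1\le k\le d$, so a string is a simple module.

\begin{lemma}\label{rankone}
$V$ is a direct sum of strings. If $V$ has a Hermitian form with $e^*=f$ and
$h^*=h$, there is an orthogonal decomposition
\[
V_t=(V_t\cap\ker e)\oplus fV_{t+2}.
\]
The first summand is zero for $t<0$. The second is positive definite whenever
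$V_{t+2}$ is.
\end{lemma}

\begin{proof}
Let $r$ be the largest modulus of an eigenvalue of $h$. Take $0\ne u\in V_d$
with $eu=0$, and let $k$ be minimal with $f^ku=0$. Both $d$ and $d-2k+2$ lie in
$[-r,r]$, so $|d-k+1|\le r$ and $k\le r+1$. If $k\le r$, then \eqref{string}
forces $k=d+1$. If $k=r+1$, then $d=r$, and again $k=d+1$. So $u$ generates a
string.

Suppose that $t\ge0$ and that $V_{t+2}$ is spanned by vectors in strings. Then
$ef$ is invertible on $V_{t+2}$, so $V_t=(V_t\cap\ker e)\oplus fV_{t+2}$ is also
spanned by such vectors. By descending induction this holds for all $t\ge0$, and
by the symmetry $e\leftrightarrow f$, $h\mapsto-h$ for all $t\le0$. Thus $V$ is
a sum, and hence a direct sum, of strings.

The decomposition of $V_t$ follows, and it is orthogonal because $e^*=f$.
Finally $(fu,fu)=(u,efu)$, where $ef$ is self-adjoint on $V_{t+2}$, has
nonnegative eigenvalues, and has the same kernel as $f$.
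\end{proof}

\section{The quantum group $U_q(SO(2,3))$ and a Casimir element}

Let $q=e^{2\pi in/m}$ with $m,n$ coprime and positive. Put
\[
\ell=\frac m{2n},\qquad \theta=\frac\pi{2\ell},\qquad p=e^{i\theta}=q^{1/2},
\qquad [x]=\frac{\sin x\theta}{\sin\theta},\qquad \{x\}=2\cos x\theta .
\]
We assume $\ell>1$; otherwise the only compact weight, in the sense defined
below, is zero. Note that $[x]>0$ for $0<x<2\ell$ and $\{x\}>0$ for $|x|<\ell$.
We will use
\begin{equation}\label{trig}
\{x\}[y]=[y+x]+[y-x],\qquad [x+2]-p^{\pm2}[x]=[2]\,p^{\mp x}.
\end{equation}

The algebra $\U=U_q(\mathfrak{so}_5)$ has commuting Cartan generators $N,H$,
raising generators $P,X$ and lowering generators $Q,Y$. We consider only modules
on which $N,H$ are diagonalizable. A vector with $N=2E$ and $H=2j$ has
\emph{weight} $(E,j)$ and \emph{energy} $E$. The positive roots are
\[
\beta_1=(1,-1),\qquad \beta_2=(0,1),\qquad \beta_3=(1,0),\qquad \beta_4=(1,1).
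\]
The generators $P,X,Q,Y$ have weights $\beta_1,\beta_2,-\beta_1,-\beta_2$. They
satisfy
\[
[X,Y]=[H],\qquad [P,Q]=[N-H],\qquad [X,Q]=[P,Y]=0,
\]
the Serre relations
\[
P^2X-\{2\}PXP+XP^2=0,\qquad X^3P-[3]X^2PX+[3]XPX^2-PX^3=0,
\]
and the same two relations for $Q,Y$. In the notation of \cite{St1}, $X,Y$ are
$X_2^\pm$ and $P,Q$ are $\sqrt{[2]}\,X_1^\pm$, while $N=2h_3$ and $H=2h_2$.

The compact form $U_q(SO(5))$ is defined by $N^*=N$, $H^*=H$, $X^*=Y$, $P^*=Q$.
For $U_q(SO(2,3))$ the last condition becomes $P^*=-Q$. The symbol $*$ will
always refer to the compact form.

For the other roots we use the vectors
\begin{align*}
P_\pm&=XP-p^{\pm2}PX, & Z&=XP_\pm-p^{\mp2}P_\pm X,\\
Q_\pm&=P_\pm^*=QY-p^{\mp2}YQ, & Z^*&=Q_\pm Y-p^{\pm2}YQ_\pm .
\end{align*}
Both signs give $Z=X^2P-\{2\}XPX+PX^2$. The Serre relations say that
$P_\pm P=p^{\mp2}PP_\pm$ and $[X,Z]=0$. The quadratic one also gives
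\[
[P,Z]=(P^2X-\{2\}PXP)X-X(XP^2-\{2\}PXP)=0 .
\]
Taking adjoints, we get
\begin{equation}\label{serre}
QQ_\pm=p^{\pm2}Q_\pm Q,\qquad [Z^*,Y]=[Z^*,Q]=0 .
\end{equation}
From \eqref{trig} we obtain the mixed commutators
\begin{align}
[P_\pm,Y]&=-[2]\,Pp^{\pm H}, & [P_\pm,Q]&=[2]\,p^{\mp(N-H)}X,\label{mixed1}\\
[Z,Y]&=-\sum_\pm p^{\pm(H+1)}P_\mp, & [Z,Q]&=0.\label{mixed2}
\end{align}
Here \eqref{mixed2} follows from \eqref{mixed1} and $Z=XP_+-p^{-2}P_+X$. For
$[Z,Y]$ this gives
\[
(1-p^{-2})[H]P_+-[2]\,p^H(XP-PX),
\]
and one substitutes $[2](XP-PX)=p^{-1}P_++pP_-$.

Now define
\[
T=[2]^2QP+\sum_\pm Q_\pm\,p^{\pm(H+3)}P_\mp+Z^*Z,
\qquad c(E,j)=[E+j+2]^2+[E-j+1]^2 .
\]
A nonzero weight vector killed by $X$ and $P$ is called \emph{singular}.

\begin{prop}\label{casimir}
Let $v$ be a vector of weight $\mu$ in a subquotient of a module of highest
weight $\lambda$. If $Xv=0$, then
\begin{equation}\label{Tv}
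Tv=[2]\bigl(c(\lambda)-c(\mu)\bigr)v .
\end{equation}
In particular $c(\mu)=c(\lambda)$ if $v$ is singular.
\end{prop}

\begin{proof}
Let $\Omega=\{H+1\}-4\sin^2\!\theta\;YX$ be the Casimir element of the
subalgebra generated by $X,Y,H$, and put
\[
C=T-\frac{[2]}{4\sin^2\theta}\,\{N+3\}\,\Omega .
\]
We check that $C$ commutes with $Y$ and $Q$. The commutators of the terms of $T$
with $Y$ are
\begin{align*}
\bigl[\,[2]^2QP,\,Y\bigr]&=[2]\sum_\pm p^{\pm1}Q_\pm P,\\
\bigl[Q_\pm p^{\pm(H+3)}P_\mp,\,Y\bigr]
   &=Z^*p^{\pm(H+1)}P_\mp-[2]\,p^{\pm1}Q_\pm P,\\
[Z^*Z,\,Y]&=-\sum_\pm Z^*p^{\pm(H+1)}P_\mp .
\end{align*}
They add up to zero, and $Y$ commutes with $N$ and $\Omega$. So $[C,Y]=0$.

By \eqref{serre} and \eqref{mixed2}, $Q$ commutes with $Q_\pm p^{\pm H}$ and
with $Z^*Z$. Hence
\begin{align*}
[T,Q]&=[2]^2Q[N-H]+[2]\sum_\pm Q_\pm p^{\pm(N+3)}X\\
&=[2]\Bigl([2]Q[N-H]+QYX\{N+3\}-YQX\{N+1\}\Bigr).
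\end{align*}
On the other hand $[\{N+3\}\Omega,Q]=\Omega Q\{N+1\}-Q\Omega\{N+3\}$. This is
$4\sin^2\theta$ times the last parenthesis, because
\[
\{H+3\}\{N+1\}-\{H+1\}\{N+3\}=4\sin^2\!\theta\;[2][N-H].
\]
So $[C,Q]=0$.

It follows that $C$ is a scalar on any highest weight module. If $Xv=0$ and $v$
has weight $\mu=(E,j)$, then
\[
Cv=Tv-\frac{[2]\{2E+3\}\{2j+1\}}{4\sin^2\theta}\,v
  =Tv+[2]\Bigl(c(\mu)-\frac1{\sin^2\theta}\Bigr)v .
\]
Since $T$ kills singular vectors, comparison with the highest weight vector
gives \eqref{Tv}.
\end{proof}

\section{Unitary representations of $U_q(SO(5))$ and $U_q(SO(2,3))$}

For a real weight $\lambda$, let $M(\lambda)$ be the Verma module, with highest
weight vector $w$. It is free of rank one over the algebra generated by $Q,Y$
\cite[Theorem 4.21]{Ja}. It has a unique invariant Hermitian form with
$(w,w)=1$, and the quotient by the radical of this form is the simple module
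$L(\lambda)$.

The vectors $Q^aQ_+^b(Z^*)^kY^dw$ are a basis of $M(\lambda)$. Indeed, they span
by \eqref{serre} and the definitions of $Q_+$ and $Z^*$. Their number in each
weight is the dimension of that weight space for transcendental $q$
\cite[Theorem 8.24]{Ja}, and this dimension cannot drop under specialization.

Let $\lambda=(E,s)$ with $2s\in\Z_{\ge0}$. Then $Y^{2s+1}w$ is singular, and we
let $G(\lambda)$ be the quotient of $M(\lambda)$ by the submodule it generates.
The monomials with $d\le2s$ form a basis of $G(\lambda)$. Thus its character
$g(E,s)$ is given at energy $E-r$ by the character of
\begin{equation}\label{sym}
\Sym^r(\text{spin }1)\otimes(\text{spin }s).
\end{equation}
If spin $j$ occurs in \eqref{sym} and $r\ge1$, we call $(E-r,j)$ a
\emph{descendant} of $\lambda$. In that case $j-s$ is an integer with
$|j-s|\le r$, and $r-j$ is even if $s=0$. A string for $X,Y,H$ will be called a
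\emph{multiplet}, and its highest weight is its \emph{type}.

\begin{definition}
A weight $(E,j)$ is \emph{dominant} if $E\ge j\ge0$. Let $\lambda=(E,s)$ be
dominant, with $2s\in\Z$ and $E+s<\ell$. Put $\Delta=\ell-E$ and
\[
\nu=\begin{cases}
\lambda-\beta_4=(E-1,s-1),& s\ge1,\\
\lambda-\beta_3=(E-1,\half),& s=\half,\\
\lambda-2\beta_3=(E-2,0),& s=0.
\end{cases}
\]
As in \cite{St1}, $\lambda$ is \emph{compact} if $E-s\in\Z$. We call $\lambda$
\emph{critical} if $\nu$ is dominant and $\Delta=\Delta_s$, with $\Delta_s$ as
in \eqref{bound}. For $n=1$, the \emph{singleton weights} are $(\ell-\half,0)$
and $(\ell-1,\half)$.
\end{definition}

The descendant $\nu$ occurs exactly once in \eqref{sym}. The singleton weights
are compact for odd $m$ and nonintegral for even $m$. The critical compact
weights are the \emph{massless} weights $(\ell-1-s,s)$ with $\ell\in\Z$ and
$s\ge1$, and the singleton weights for odd $m\ge5$. The only compact weights for
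which $\nu$ is not dominant are $(0,0)$, $(\half,\half)$ and $(1,0)$.

For compact $\lambda$ we also need the Weyl module $W(\lambda)$. If $p$ is
replaced by an indeterminate $z$, the simple module of highest weight $\lambda$
has the classical character \cite[Theorem 5.15]{Ja}. The words in $Q,Y$, applied
to its highest weight vector, span a $\C[z^{\pm1}]$-module which is stable under
$P,X$. This module is finitely generated and torsion free, hence free. Setting
$z=p$ gives a highest weight module $W(\lambda)$ with the classical character.

The weights $(E',j)$ of $W(\lambda)$ satisfy
\begin{equation}\label{hull}
|E'|+|j|\le E+s<\ell .
\end{equation}
So Lemma \ref{rankone} applies to every subquotient of $W(\lambda)$, both for
$(X,Y,H)$ with $\varphi=\theta$ and for $(P,Q,\half(N-H))$ with
$\varphi=2\theta$. In particular, singular vectors in a subquotient have
dominant weights.

The multiplets of $W(\lambda)$ are determined by its character, so they are the
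classical ones. Their types are therefore $\lambda$ and descendants of
$\lambda$. Weyl's formula reads
\begin{equation}\label{weyl}
\ch W(\lambda)=g(E,s)-g(s-1,E+1)+g(-s-2,E+1)-g(-E-3,s).
\end{equation}
The last three terms remove nothing above energy $s-1$, and only a multiplet of
spin $E+1$ at that energy. Hence \emph{if $\nu$ is dominant, $W(\lambda)$ has
exactly one multiplet of type $\nu$.}

The theorems rest on two lemmas. The first gives the sign of a norm.

\begin{lemma}\label{sign}
Let $\lambda$ be compact, and let $0\ne v\in L(\lambda)$ have dominant weight
$\mu\ne\lambda$, with $Xv=0$. If the form is positive definite on
$L(\lambda)_{\mu+\beta_1}$, then
\[
\bigl(c(\lambda)-c(\mu)\bigr)(v,v)>0 .
\]
\end{lemma}

\begin{proof}
Write $\mu=(E',j)$, $b=2j$, $u=Pv$ and $\|x\|^2=(x,x)$. We have $u\ne0$ because
$L(\lambda)$ is simple. Since $P_\pm v=Xu$ and $Zv=X^2u$, equation \eqref{Tv}
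gives
\[
[2]\bigl(c(\lambda)-c(\mu)\bigr)(v,v)
=[2]^2\|u\|^2+\{b+3\}\|Xu\|^2+\|X^2u\|^2 .
\]
Now $X^3u=XZv=ZXv=0$. By Lemma \ref{rankone}, $u=u_0+u_1+u_2$ is an orthogonal
sum with $u_k\in Y^k\ker X$, and $u_k$ lies in multiplets of type
$(E'+1,j-1+k)$. By \eqref{string},
\[
\|Xu\|^2=[b]\|u_1\|^2+[2][b+1]\|u_2\|^2,\qquad
\|X^2u\|^2=[2][b+1][b+2]\|u_2\|^2 .
\]
From \eqref{trig} we have
\begin{align*}
[2]^2+\{b+3\}[b]&=[2b+3]+1=\{b+1\}[b+2],\\
[2]+\{b+3\}[b+1]+[b+1][b+2]&=[2b+4]+[b+1][b+2]=[b+2][b+3].
\end{align*}
Therefore
\begin{equation}\label{key}
[2]\bigl(c(\lambda)-c(\mu)\bigr)(v,v)
=[2]^2\|u_0\|^2+\{b+1\}[b+2]\,\|u_1\|^2+[2][b+2][b+3]\,\|u_2\|^2 .
\end{equation}
If $u_k\ne0$, then $(E'+1,j-1+k)$ is a weight of $L(\lambda)$. Dominance of
$\mu$ and \eqref{hull} give $b+k\le E'+j+k<\ell$. So the coefficient of every
nonzero $u_k$ in \eqref{key} is positive.
\end{proof}

The second lemma compares the Casimir eigenvalues. It does not require
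$E-s\in\Z$.

\begin{lemma}\label{compare}
Let $\lambda=(E,s)$ be dominant, with $2s\in\Z$ and $E+s<\ell$. Then
$c(\mu)<c(\lambda)$ for every dominant descendant $\mu\ne\nu$. If $\nu$ is
dominant, $c(\lambda)-c(\nu)$ has the same sign as $\Delta-\Delta_s$, and
vanishes exactly when $\Delta=\Delta_s$.
\end{lemma}

\begin{proof}
Let $\mu=(E-r,j)$ be a dominant descendant. Put $A=2(E+s)<2\ell$, and let
$i=r+s-j$ and $k=r-s+j$. These are nonnegative integers with sum $2r$. Since
$[x]^2-[x-1]^2=[2x-1]$,
\begin{equation}\label{sum}
c(\lambda)-c(\mu)=
\underbrace{[A+3]+[A+1]+[A-1]+\cdots}_{i\text{ terms}}
\;+\;\underbrace{[A+1-4s]+[A-1-4s]+\cdots}_{k\text{ terms}} .
\end{equation}
All arguments are at least $3$, because $\mu$ is dominant. So every term is
positive, except possibly those of the form $[A+t]$ with $t=1$ or $3$. Such a
term is outweighed by any term $[y]$ with $y\le A-t$. Indeed $t\le y\le A-t$
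implies
\[
[A+t]+[y]=\bigl\{\half(A+t-y)\bigr\}\,\bigl[\half(A+t+y)\bigr]>0 .
\]
For $\mu\ne\nu$ we can give each term $[A+t]$ its own partner $[y]$, as follows.
\begin{itemize}
\item Let $s\ge1$. The second sum has arguments at most $A-3$. If $i=0$, no
partner is needed. If $i=1$, then $k\ge1$. If $i\ge2$, then $r\ge2$, so there
are at least two terms besides $[A+3]$ and $[A+1]$, and at most one of them has
argument greater than $A-3$.
\item Let $s=\half$, so that $k\ge i$. If $i=0$, no partner is needed. Otherwise
$k\ge2$, and the second sum supplies $[A-1]$ and $[A-3]$.
\item Let $s=0$, so that $k\ge i$ and both are even. If $i=0$, pair $[A+1]$ with
$[A-1]$. Otherwise $k\ge4$, and the second sum supplies $[A-1],[A-3],[A-5]$ as
partners for $[A+1],[A+1],[A+3]$.
\end{itemize}
For $\mu=\nu$ we have $(i,k)=(2,0)$, $(1,1)$, $(2,2)$ in these three cases, and
\eqref{sum} equals
\[
[2][A+2],\qquad \{2\}[A+1],\qquad [2]^2[A+1]
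\]
respectively. In the second case dominance of $\nu$ gives $\ell>2$, so
$\{2\}>0$. Each expression therefore has the sign of $\Delta-\Delta_s$.
\end{proof}

\begin{theorem}\label{compact}
Let $\lambda=(E,s)$ be compact.
\begin{itemize}
\item[a)] If $\lambda$ is not critical, then $L(\lambda)=W(\lambda)$ has the
classical character. If $\lambda$ is critical, then up to scalars $W(\lambda)$
has exactly one singular vector besides $w$. It has weight $\nu$ and generates a
copy of $W(\nu)$, and $L(\lambda)=W(\lambda)/W(\nu)$.
\item[b)] $L(\lambda)$ is unitary for $U_q(SO(5))$ if and only if
$\Delta\ge\Delta_s$ or $\lambda$ is one of $(0,0)$, $(\half,\half)$, $(1,0)$.
In particular, it is always unitary if $\ell$ is an integer.
\end{itemize}
Moreover, for $n=1$ the two singleton weights give unitary representations of
$U_q(SO(5))$, whether or not they are integral.
\end{theorem}

\begin{proof}
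\emph{Singular vectors.} Consider a singular vector of weight $\mu\ne\lambda$ in
a subquotient of $W(\lambda)$. Then $\mu$ is a dominant descendant, and
$c(\mu)=c(\lambda)$ by Proposition \ref{casimir}. By Lemma \ref{compare},
$\lambda$ is critical and $\mu=\nu$. So $W(\lambda)$ is simple if $\lambda$ is
not critical.

\emph{Positivity.} Assume that $\Delta\ge\Delta_s$ or that $\nu$ is not
dominant. By Lemma \ref{compare}, $c(\mu)\le c(\lambda)$ for all dominant
descendants $\mu$. We show by descending induction on $\mu=(E',j)$ that the
weight spaces $L_\mu$ of $L(\lambda)$ are positive definite. This is clear for
$\mu=\lambda$, so let $\mu\ne\lambda$. If $E'<j$, then
$L_\mu=QL_{\mu+\beta_1}$ is positive definite by Lemma \ref{rankone}. If
$E'\ge j$, that lemma gives an orthogonal sum
\[
L_\mu=(L_\mu\cap\ker X)\oplus YL_{\mu+\beta_2}
\]
whose second summand is positive definite. If the first summand is nonzero,
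$\mu$ is a dominant descendant, and Lemma \ref{sign} shows that this summand is
positive definite too.

Conversely, if $\nu$ is dominant and $\Delta<\Delta_s$, then
$L(\lambda)=W(\lambda)$ has a multiplet of type $\nu$, and $c(\nu)>c(\lambda)$.
By Lemma \ref{sign}, the form cannot be positive definite. If $\ell$ is an
integer, then $E+s\le\ell-1$, so $\Delta\ge s+1\ge\Delta_s$. This proves b).

\emph{The critical case.} Here $L(\lambda)$ is unitary and $c(\nu)=c(\lambda)$.
By Lemma \ref{sign}, $L(\lambda)$ has no multiplet of type $\nu$. So the kernel
$R$ of $W(\lambda)\to L(\lambda)$ is nonzero. By the first step, every
composition factor of $R$ is $L(\nu)$. There is only one such factor, since the
type $\nu$ occurs once in $W(\lambda)$. The weight $\nu$ is compact, and it is
not critical, because it has smaller energy than $\lambda$ and no larger spin.
Thus $R\cong L(\nu)=W(\nu)$, which proves a).

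\emph{Singletons.} Let $n=1$, so that $2\ell=m$. We use the $q$-oscillator
realization (cf.\ \cite{Ha,FHT}). On the Hilbert space with orthonormal basis
$|x_1,x_2\rangle$, $0\le x_i\le m-1$, let $a_i$ lower $x_i$ by one, with
coefficient $\sqrt{[x_i]}$. Since $[m]=0$, we have $a_i^*a_i=[x_i]$ and
$a_ia_i^*=[x_i+1]$. Put
\[
X=a_1^*a_2,\quad P=\frac{a_1^2}{\sqrt{[2]}},\quad Y=X^*,\quad Q=P^*,\quad
H=x_1-x_2,\quad N=m-1-x_1-x_2 .
\]
Then $[P,Y]=[X,Q]=0$, $[X,Y]=[x_1-x_2]$ and $[P,Q]=[2x_1+1]=[N-H]$. One also
finds
\[
P_\pm=-\sqrt{[2]}\;p^{\pm(x_1+2)}a_1a_2,\qquad Z=\sqrt{[2]}\;a_2^2 .
\]
Hence $P_\pm P=p^{\mp2}PP_\pm$ and $[X,Z]=0$, which are the Serre relations.
The vectors $|0,0\rangle$ and $|1,0\rangle$ are singular and have the two
singleton weights. The submodules they generate are unitary highest weight
modules, hence simple.
\end{proof}

In the oscillator model, the states with a fixed value of $x_1+x_2<m$ form a
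single multiplet. So a singleton has exactly one multiplet at energy $E-r$, of
spin $s+r$, as long as $2(s+r)<m$.

\medskip
\noindent\emph{Remark.} The restriction in b) cannot be omitted. For
$q=e^{2\pi i/5}$ we have $\ell=\frac52$, and $\lambda=(1,1)$ is compact. In
$L(\lambda)$ we have $Qw=0$, and the Gram matrix of $QY^2w$ and $YQYw$ is
\[
[2]^2\begin{pmatrix}[4]&[2]\\ {[2]}&[2]\end{pmatrix}.
\]
The difference of the two vectors has squared norm
$[2]^2([4]-[2])=2[2]^2\cos\frac{3\pi}5<0$. Apart from this restriction, Theorem
\ref{compact} differs from \cite[Theorem 4.5]{St1} only for $m=3$. There the
singletons are the vector and spinor representations, and no extra singular
vector occurs.
\medskip

We now pass to the noncompact form by the shift used in \cite{St1}. Let
$V_{(\mu)}$ be the simple module of \emph{lowest} weight $\mu$. For
$\mu=(\Delta,-s)$, it has rest energy $\Delta$ and spin $s$.

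\begin{theorem}\label{noncompact}
$V_{(\mu)}$ is unitary for $U_q(SO(2,3))$ if and only if
$V_{(\mu-\ell\beta_3)}$ is unitary for $U_q(SO(5))$.

Let $\mu=(\Delta,-s)$, and let $\lambda=\ell\beta_3-\mu$ be compact or a
singleton weight. Then $V_{(\mu)}$ is finite dimensional. It is unitary for
$U_q(SO(2,3))$ exactly when $\Delta\ge\Delta_s$ or $\lambda$ is one of $(0,0)$,
$(\half,\half)$, $(1,0)$. This includes all compact $\lambda$ if $\ell$ is an
integer, the massless representations, and the singletons Di and Rac.

At energies $\le\ell/2$, $V_{(\mu)}$ is the lowest weight Verma module modulo
the submodule of lowest weight $(\Delta,s+1)$, with one exception. If
$\Delta=\Delta_s$, one must also factor out the submodule generated by one
further lowest weight vector, whenever its energy lies in this range. Its energy
and spin are
\[
(\Delta+1,\,s-1)\ \ \text{(massless)},\qquad
(\Delta+1,\,\half)\ \ \text{(Di)},\qquad (\Delta+2,\,0)\ \ \text{(Rac)}.
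\]
\end{theorem}

\begin{proof}
Since $[x+2\ell]=-[x]$, the substitution $N\mapsto N+2\ell$, $Q\mapsto-Q$
preserves the relations of $\U$. It is invertible, raises all energies by
$\ell$, and exchanges the conditions $P^*=Q$ and $P^*=-Q$. This proves the first
statement.

The substitution $X\leftrightarrow Y$, $P\leftrightarrow Q$, $N\mapsto-N$,
$H\mapsto-H$ preserves both the relations and the compact form. Following it by
the shift turns $L(\lambda)$ into $V_{(\mu)}$, and $M(\lambda)$ into the lowest
weight Verma module. So the second statement follows from Theorem \ref{compact}.

For the last statement we compare $L(\lambda)$ with $G(\lambda)$ at energies
$E'\ge\ell/2$, where $\lambda=(E,s)$. In this range the weights $(E',j)$ of
$G(\lambda)$ satisfy
\[
|j|\le s+E-E'<\ell/2\le E' .
\]
By Lemma \ref{rankone}, each energy level is a sum of multiplets. They are given
by \eqref{sym}, and their types are dominant. Let $R$ be the kernel of
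$G(\lambda)\to L(\lambda)$, and suppose that $R$ is nonzero in this range. A
vector of maximal energy, and then maximal $j$, in $R$ is singular. By
Proposition \ref{casimir} and Lemma \ref{compare}, it has weight $\nu$ and
$\Delta=\Delta_s$. The type $\nu$ occurs only once, so the same argument shows
that $R$, modulo the submodule generated by this vector, vanishes in this range.

Conversely, suppose that $\Delta=\Delta_s$ and that $\nu$ lies in this range.
Then $L(\lambda)$ has no multiplet of type $\nu$, by Theorem \ref{compact}\,a)
or by the oscillator model. So that multiplet lies in $R$.
\end{proof}

By \eqref{weyl} and the oscillator model, the character of $L(\lambda)$ at
energies $\ge\ell/2$ is $g(\lambda)-g(\nu)$ if $\Delta=\Delta_s$, and
$g(\lambda)$ otherwise. Thus for $\Delta\ge\Delta_s$ the spectrum of $V_{(\mu)}$
up to energy $\ell/2=m/4n$ is that of the classical representation with the same
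rest energy and spin \cite{Ev,Fr}.

\section{Conclusion}

The unitarity and the structure of these representations both come from
comparing $c(\lambda)$ with $c(\mu)$. Among the dominant descendants, only $\nu$
can violate $c(\mu)<c(\lambda)$, and it does so exactly when
$\Delta\le\Delta_s$. At the bound, $\nu$ is the weight of the null vector which,
in the massless case, generates the pure gauge states. Below the bound it
carries a state of negative norm.

The rationality of $\ell$ played no role for compact weights, so Theorem
\ref{compact}\,a) and b) hold for every real $\ell>1$. The rank did matter,
through the explicit coefficients in \eqref{key}. It would be interesting to
know whether a similar identity holds for the other Hermitian symmetric pairs.

\end{document}
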